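\documentclass[a4paper,12pt]{amsart}
\usepackage[inner=30mm, outer=30mm, textheight=245mm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}

\title[Infinitely many geometric triangulations]{Infinitely many geometric triangulations of cusped hyperbolic 3-manifolds, spun about at most one geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sect:intro}

A cusped hyperbolic 3-manifold is a complete, non-compact hyperbolic 3-manifold of finite volume. An ideal triangulation of such a manifold is \emph{geometric} if it is made of geodesic ideal tetrahedra of positive volume. Ge~\cite{Ge} recently proved that a geometric triangulation always exists. Much less is known about how many there are. Dadd and Duan~\cite{DD} found infinitely many for the figure eight knot complement, and asked which other manifolds have this property. Futer, Hamilton and Hoffman~\cite{FHH} showed that every cusped manifold has a finite cover with the property, and conjectured that no cover is needed~\cite[Conjecture 1.1(2)]{FHH}.

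We prove a form of this conjecture for all orientable manifolds. We do not pass to a cover, but we allow the tetrahedra to spin about one closed geodesic, as they do in Thurston's hyperbolic Dehn surgery.

\begin{theorem}\label{thm:main}
For every orientable cusped hyperbolic 3-manifold $M$, at least one of the following holds.
\begin{enumerate}
\item $M$ has infinitely many geometric ideal triangulations.
\item For some simple closed geodesic $\gamma$, there is an infinite sequence of geometric ideal triangulations of $M$ spun about $\gamma$, each obtained from the one before by a Pachner 2-3 move.
\end{enumerate}
\end{theorem}

We know of no earlier result that gives an infinite family, spun or not, in every orientable cusped manifold. The theorem falls short of the conjecture, which asserts that (1) always holds. We do prove (1) for the whole family of knots that generalises the figure eight knot.

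\begin{theorem}\label{thm:twobridge}
The complement of every hyperbolic two-bridge knot has an infinite sequence of geometric ideal triangulations, each obtained from the one before by a Pachner 2-3 move. The first is joined to the canonical triangulation by geometric 2-3, 3-2 and 4-4 moves.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and Theorem~\ref{thm:twobridge} in Section~\ref{sect:twobridge}. Section~\ref{sect:sister} gives an explicit spun family for the figure eight sister, the example that resisted the method of~\cite{DD}.

The proof of Theorem~\ref{thm:main} deforms the Epstein--Penner convex hull construction~\cite{EP}. With one cusp, that construction has no parameter other than scale. A second parameter appears once the heights are required to be invariant only modulo linear functions. We vary it until either infinitely many triangulations have been met or a cell with infinite stabiliser appears, and then we repeat the process inside the cells.

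Several ingredients are borrowed. Our dimension count extends Ge's count for finite polyhedra~\cite[Lemma 3.2]{Ge}. The second parameter comes from the known classes in $H^1(\pi_1M;\RR^{3,1})$ that are detected on a cusp (see~\cite{BS}), although we find it directly, using Maxwell's correspondence between liftings and stresses. Convex functions twisted by such classes are familiar for closed manifolds (see~\cite{BF}). Infinite sequences of flips in a cusp are the mechanism of both~\cite{DD} and~\cite{FHH}, and the convex hull of a loxodromic orbit was studied by Gu\'eritaud and Schleimer~\cite{GS}.

\section{Background}\label{sect:background}

Throughout, $M=\HH/\Gamma$ is an orientable cusped hyperbolic 3-manifold. General background is in~\cite[Chapter 4]{Thurston}. We regard a geometric triangulation as a decomposition of $M$, use the same name for its lift to $\HH$, and call its 2-cells \emph{triangles}. By Mostow--Prasad rigidity, isomorphic geometric triangulations differ by one of the finitely many isometries of $M$. So an infinite family contains infinitely many isomorphism classes.

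Let $\gamma$ be a simple closed geodesic in $M$. A geometric triangulation \emph{spun about $\gamma$} is an ideal triangulation of $M\setminus\gamma$ by finitely many geodesic ideal tetrahedra of positive volume, for the metric induced from $M$. In other words, the gluing equations of $M\setminus\gamma$ have a solution with positive imaginary parts whose completion is $M$. Spun triangulations are not automatic: Futer, Purcell and Schleimer~\cite{FPS} give geodesics in closed manifolds that carry none. Our triangulations are not spun unless we say so. A move is \emph{geometric} if it takes one geometric triangulation, spun or not, to another.

We will produce moves in the upper half-space model. Let $D$ be a triangulation of a region of $\CC$ by Euclidean triangles. Its \emph{roof} is the union of the ideal triangles in $\HH$ with the same vertices. Its \emph{cone} consists of the tetrahedra $(\infty,p,q,r)$, one for each triangle $pqr$ of $D$. Suppose that adjacent triangles $pqr$ and $pqs$ form a strictly convex quadrilateral, and that $s$ lies outside the circle through $p,q,r$. Replacing the diagonal $pq$ by $rs$ then raises the roof. We call this an \emph{upward flip}.

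\begin{lemma}\label{lem:flip}
Suppose that $(\infty,p,q,r)$ and $(\infty,p,q,s)$ are lifts of two distinct tetrahedra of a geometric triangulation, spun or not. If $pq$ admits an upward flip, then the 2-3 move through $(\infty,p,q)$ is geometric. It creates the tetrahedra $(\infty,p,r,s)$, $(\infty,q,r,s)$ and $(p,q,r,s)$.
\end{lemma}

\begin{proof}
The dihedral angles of the bipyramid along its equator are the angle of the quadrilateral at $p$, its angle at $q$, and the sum of its angles at $r$ and $s$. All three are less than $\pi$, so the bipyramid is strictly convex.
\end{proof}

We also use the hyperboloid model in Minkowski space $\RR^{3,1}$. Fix disjoint horospherical tori in the cusps. They determine a $\Gamma$-invariant set $\VV$ of light-like vectors, one for each parabolic fixed point, and we identify such a point with its vector. A function on a subset of $\HH$ is extended homogeneously to the cone on that subset. The words \emph{linear} and \emph{convex} refer to this extension.

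A function $u$ on the vertices of a finite ideal polyhedron has a largest convex extension, whose domains of linearity form the \emph{regular subdivision} given by $u$. Adding a linear function to $u$ does not change the subdivision, and the subdivision induced on a face depends only on the values of $u$ on that face~\cite[Chapter 2]{DRS}.

\begin{theorem}[Epstein--Penner~\cite{EP}]\label{thm:EP}
There is a $\Gamma$-invariant convex function on $\HH$, equal to $-1$ on $\VV$, whose domains of linearity project to a decomposition of $M$ into finitely many finite convex ideal polyhedra.
\end{theorem}

This is the \emph{canonical decomposition}.

\begin{theorem}[Ge~{\cite[Theorem 5.2]{Ge}}]\label{thm:Ge}
Every decomposition of $M$ into finitely many finite convex ideal polyhedra, glued face to face, can be subdivided into a geometric triangulation.
\end{theorem}

We recall Ge's argument. On a polyhedron with $v$ vertices, the functions on the vertices modulo linear functions form a space of dimension $v-4$. Agreement modulo linear functions across an $m$-gonal face imposes $m-3$ conditions. By Euler's formula the unknowns outnumber the conditions by $\frac12\sum(f-4)$, where $f$ is the number of faces of a polyhedron. So unless all the polyhedra are tetrahedra there is a non-zero solution. Its regular subdivisions give a strictly finer decomposition, and one repeats.

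\section{Proof of main theorem}\label{sect:proof}

We assume that alternative (1) fails, and find a decomposition of $\HH$ into convex cells that has an infinite cell and almost no deformations. A dimension count shows that this cell covers a very simple solid torus in $M$. Its core is the geodesic $\gamma$.

\subsection{Cellulations and heights}

Let $T$ be a geometric triangulation. Erase a $\Gamma$-invariant set of its triangles in such a way that every edge of $T$ is of one of three kinds:
\begin{itemize}
\item \emph{interior}: all the triangles at the edge are erased;
\item \emph{flat}: exactly two remain, and they meet at angle $\pi$;
\item \emph{sharp}: those that remain cut a neighbourhood of the edge into wedges of angle less than $\pi$.
\end{itemize}
The remaining triangles cut $\HH$ into closed pieces that are locally convex, and hence convex. We call the result a \emph{cellulation} $\PP$, call the pieces its \emph{cells}, and say that $T$ \emph{subdivides} $\PP$. Erasing every triangle gives the \emph{trivial} cellulation, whose only cell is $\HH$.

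The \emph{faces} of a cell are unions of triangles joined along flat edges, and each is a face of exactly two cells. The edges of a cell are sharp, and its vertices are the parabolic fixed points in its closure. A cell or face is \emph{finite} if it has finitely many vertices. Since $\Gamma$ is torsion free and $T$ has finitely many orbits, this happens exactly when its stabiliser is trivial. We call $\PP$ \emph{finite} if all its cells are finite, and \emph{infinite} otherwise.

A \emph{height} on $\PP$ assigns to each cell $C$ a function $u_C$ on its vertices, taken modulo linear functions. The assignment must be $\Gamma$-equivariant, and $u_C-u_{C'}$ must be linear on the vertices of any face shared by $C$ and $C'$. The heights form a vector space $W(\PP)$, which does not depend on $T$.

Given $T$, extend $u_C$ linearly over each tetrahedron of $C$ to obtain a function $f_C$. Across an erased triangle $\Delta$, the linear function changes by $w(\Delta)\langle\,\cdot\,,n\rangle$, where $n$ is the unit normal pointing in the direction of travel. The \emph{weight} $w(\Delta)$ depends only on the $\Gamma$-orbit of $\Delta$. All the functions $f_C$ are convex if and only if all the weights are non-negative.

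For an edge $\epsilon$ of $T$, let $\epsilon^\perp\subset\RR^{3,1}$ be the Euclidean plane normal to it. Each triangle $\Delta$ at $\epsilon$ gives a unit vector $t_{\Delta,\epsilon}\in\epsilon^\perp$ pointing along $\Delta$. Put
\[
m_\epsilon(w)=\sum w(\Delta)\,t_{\Delta,\epsilon},
\]
where the sum is over the erased triangles at $\epsilon$.

\begin{lemma}\label{lem:stress}
Taking weights identifies $W(\PP)$ with the space of $\Gamma$-invariant functions $w$ on the erased triangles such that
\begin{enumerate}
\item $m_\epsilon(w)=0$ at every interior edge, and
\item at every flat edge, the component of $m_\epsilon(w)$ normal to the face is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The total change in the linear function on going once around an interior edge is the pairing with $m_\epsilon(w)$ rotated by $\pi/2$. The interior of a cell is simply connected. So (1) holds exactly when $w$ comes from functions $f_C$, and these are unique up to linear functions.

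Let $\epsilon$ be a flat edge in a face $F=C\cap C'$. The restriction of $f_C$ to $F$ bends along $\epsilon$ by $\sum w(\Delta)\sin\theta_\Delta$. Here $\Delta$ runs over the erased triangles at $\epsilon$ inside $C$, and $\theta_\Delta$ is the angle between $\Delta$ and $F$. Condition (2) says that $C'$ gives the same sum. So (2) holds at all the flat edges in $F$ exactly when $f_C-f_{C'}$ is linear on $F$.
\end{proof}

\subsection{Counting heights}

The link of a vertex of a cell $C$ is a convex subset of a horosphere, with compact quotient by its stabiliser. It is therefore a polygon, a strip or the whole plane, according as that stabiliser has rank $0$, $1$ or $2$. Counting modulo the stabiliser of $C$, let
\begin{itemize}
\item $\chi(C)$ be the Euler characteristic of the quotient of $C$;
\item $e(C)$ be the number of sharp edges of $C$;
\item $v(C)$ be the number of vertices of $C$ whose link is a polygon;
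\item $\varphi(C)$ be the number of triangles in $\partial C$ minus the number of flat edges in $\partial C$.
\end{itemize}
Thus $\varphi(C)$ is the sum of the Euler characteristics of the quotients of the faces of $C$. Define
\[
\delta(C)=\tfrac12\varphi(C)-2\chi(C),\qquad d=\sum_C\delta(C),
\]
where sums over cells contain one term for each $\Gamma$-orbit.

\begin{lemma}\label{lem:count}
\mbox{}
\begin{enumerate}
\item In Lemma~\ref{lem:stress}, the number of unknowns minus the number of equations is $d$. The number of sharp edges in $M$ is $d+\sum_C\chi(C)$.
\item If $C$ is finite with $f$ faces, then $\delta(C)=(f-4)/2$.
\item If $C$ is infinite, then $\chi(C)\le0$ and $\delta(C)=\frac12(e(C)-v(C))-\chi(C)$. Moreover $2e(C)\ge3v(C)$, and $\delta(C)>0$ unless $C=\HH$, in which case $\delta(C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T$ has $n$ tetrahedra in $M$, and so $2n$ triangles and $n$ edges. Let $s$, $i$ and $j$ be the numbers of erased triangles, interior edges and flat edges. The dual spines of the cells give $\sum\chi(C)=n-s+i$, and $\sum\varphi(C)=2(2n-s-j)$. Hence $d=s-2i-j$ and $d+\sum\chi(C)=n-i-j$. This proves (1), and (2) is immediate.

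For (3), truncate the vertices of the quotient of $C$. The result is a compact, orientable, irreducible 3-manifold with infinite fundamental group. No boundary component is a sphere, so $\chi(C)\le0$. Computing the Euler characteristic of the boundary gives
\[
2\chi(C)=v(C)-e(C)+\varphi(C),
\]
and the formula for $\delta(C)$ follows. Both ends of a sharp edge are corners of polygonal links, and each polygon has at least three corners. So $2e(C)\ge3v(C)$, and $\delta(C)>0$ whenever $e(C)>0$. If $e(C)=0$ and $C\ne\HH$, then all the edges in $\partial C$ are flat, and they outnumber the triangles. Hence $2\chi(C)=\varphi(C)<0$, and again $\delta(C)>0$.
\end{proof}

The equations of Lemma~\ref{lem:stress} need not be independent. Let $\xi$ be a \emph{cusp field}, meaning a choice of parallel vector field on each horospherical torus. Where an edge $\epsilon$ crosses one of these tori, the tangent plane of the torus is $\epsilon^\perp$. Let $\xi_\epsilon\in\epsilon^\perp$ be the sum of the values of $\xi$ at the two ends of $\epsilon$. A triangle $\Delta$ meets the tori in three straight segments, and the vectors $t_{\Delta,\epsilon}$ at the two ends of each segment are opposite. Therefore
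\begin{equation}\label{eq:triangle}
\sum_{\epsilon\subset\Delta}\langle t_{\Delta,\epsilon},\xi_\epsilon\rangle=0 .
\end{equation}
Call $\xi$ \emph{admissible} if $\xi_\epsilon$ is zero at every sharp edge and normal to the face at every flat edge. Let $r$ be the dimension of the space of admissible cusp fields.

\begin{lemma}\label{lem:dim}
We have $\dim W(\PP)\ge d+r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:triangle}, $\sum_\epsilon\langle m_\epsilon(w),\xi_\epsilon\rangle=0$ for every function $w$ on the erased triangles in $M$. When $\xi$ is admissible, this is a linear relation among the equations of Lemma~\ref{lem:stress}. It remains to show that $\xi\mapsto(\xi_\epsilon)$ is injective.

Suppose that every $\xi_\epsilon$ is zero. Let $\nu_1,\nu_2,\nu_3$ be the components of $\xi$ normal to a triangle at its three vertices. Then $\nu_1+\nu_2=\nu_2+\nu_3=\nu_3+\nu_1=0$, so all three vanish. Thus $\xi$ is parallel to every edge of the cusp triangulation, and so $\xi=0$.
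\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\PP$ is infinite and $\dim W(\PP)\le1$. Then:
\begin{enumerate}
\item $d=1$, and every vertex link is a polygon;
\item every infinite cell $C$ has stabiliser generated by one loxodromic element, and $\varphi(C)=e(C)-v(C)=2\delta(C)\in\{1,2\}$;
\item $\PP$ has a finite cell or an infinite face.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, $d$ is an integer and is a sum of non-negative terms. If some link is a plane, then every edge ending in that cusp is interior. Every field supported on that cusp is then admissible, so $r\ge2$, contrary to Lemma~\ref{lem:dim}. In particular $\PP$ is not trivial, and so $d\ge1$. It follows that $d=1$ and $r=0$.

Suppose that some link is a strip. The edges of $T$ that meet its boundary lines are flat, so the neighbouring links are parallel strips. Thus the whole horosphere is divided into parallel strips, and every edge ending in this cusp is interior or flat. A field supported on this cusp and perpendicular to the strips is admissible, contrary to $r=0$. This proves (1).

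Let $C$ be infinite. Now $v(C)\ge1$, so $e(C)>v(C)$ and $1\ge\delta(C)\ge\frac12-\chi(C)$. Hence $\chi(C)=0$, which gives the equalities in (2). The stabiliser of $C$ contains no parabolic element, since its fixed point would be a vertex whose link is not a polygon. So the stabiliser contains no copy of $\ZZ^2$. The truncated quotient of $C$ is irreducible and is bounded by tori, and these must compress. It is therefore a solid torus, which proves (2).

Suppose that (3) fails. Then $\chi(C)=0$ for every cell, so by Lemma~\ref{lem:count} there is exactly one sharp edge $\epsilon$ in $M$. There is a non-zero cusp field with $\xi_\epsilon=0$. This is clear if the ends of $\epsilon$ lie in different cusps. If they lie in the same cusp, then $\xi\mapsto\xi_\epsilon$ is the sum of two linear isometries between planes. They have opposite orientations because $M$ is orientable, so their sum is singular.

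Each face is a finite triangulated polygon whose sides are lifts of $\epsilon$. Apply~\eqref{eq:triangle} to its triangles, removing one ear at a time. This shows that $\xi_{\epsilon'}$ is normal to the face at each of its flat edges $\epsilon'$. So $\xi$ is admissible, contrary to $r=0$.
\end{proof}

\subsection{A consequence of finiteness}

\begin{lemma}\label{lem:finite}
If $M$ has only finitely many geometric triangulations, then it has an infinite cellulation $\PP$ with $\dim W(\PP)\le1$.
\end{lemma}

\begin{proof}
Let $T$ subdivide a cellulation $\PP$, and suppose that $u\in W(\PP)$ has non-negative weights on $T$. Restore the erased triangles that have positive weight. We claim that the result $\PP(T,u)$ is a cellulation. At an interior edge of $\PP$, the restored triangles give a positive linear relation among the vectors $t_{\Delta,\epsilon}$. So there are none, or exactly two opposite ones, or they lie in no closed half-plane. At a flat edge, Lemma~\ref{lem:stress} shows that triangles are restored on both sides of the face or on neither. Sharp edges stay sharp. This proves the claim.

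Call $u$ \emph{good} if, for some $T$ subdividing $\PP$, its weights are non-negative and $\PP(T,u)$ is finite. We need two facts about good heights.

\emph{The good heights form an open set.} Let $u$ be good, with $\mathcal{Q}=\PP(T,u)$ finite. The functions $f_C$ are linear on the cells of $\mathcal{Q}$, so they are the same for every triangulation $T'$ that subdivides $\mathcal{Q}$. Hence $u$ has positive weight on each triangle of $T'$ that is erased in $\PP$ but not in $\mathcal{Q}$. There are only finitely many $T'$, so the same holds for all $u'$ near $u$. Such a $u'$ gives regular subdivisions of the cells of $\mathcal{Q}$, and these agree on common faces. By Theorem~\ref{thm:Ge}, some geometric triangulation $T'$ refines them. All the weights of $u'$ on $T'$ are non-negative, and $\PP(T',u')$ refines $\mathcal{Q}$. So $u'$ is good.

\emph{If $\PP$ is infinite, then the height given by the constant function $1$ on $\VV$ has a negative weight on every $T$.} Let $C$ be an infinite cell, and let $g\ne1$ stabilise it. The function $f_C$ is now $g$-invariant. Write a point $x\in C$ as $\sum c_iv_i$, where $c_i\ge0$ and the $v_i$ are the vertices of a tetrahedron. Then
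\[
1=-\langle x,x\rangle\le K\Bigl(\sum c_i\Bigr)^2=Kf_C(x)^2,
\]
where $K$ depends only on $T$. So $f_C$ has a positive lower bound on $C$. Let $x_n$ be the midpoint of $x$ and $g^nx$, and let $s_n$ be its distance from $x$. Then $x+g^nx=2\cosh(s_n)\,x_n$. If $f_C$ were convex we would have $\cosh(s_n)f_C(x_n)\le f_C(x)$, which is impossible as $s_n\to\infty$.

By Theorems~\ref{thm:EP} and~\ref{thm:Ge}, the trivial cellulation exists and has a good height. There are only finitely many cellulations. So we may choose an infinite cellulation $\PP$ that has a good height, such that no strictly finer infinite cellulation has one.

Suppose that $\dim W(\PP)\ge2$, so that $W(\PP)\setminus\{0\}$ is connected. The good heights form a non-empty, open, proper subset of it. Hence some $u\ne0$ is not good but is a limit of good heights $u_1,u_2,\dots$. After passing to a subsequence, one triangulation $T$ shows that all the $u_i$ are good. Then $u$ has non-negative weights on $T$, and we put $\PP'=\PP(T,u)$. This cellulation is infinite because $u$ is not good, and it is strictly finer than $\PP$ because $u\ne0$. The restriction of $u_1$ to the cells of $\PP'$ is a height on $\PP'$ with non-negative weights on $T$. It is good, since $\PP'(T,u_1)$ refines $\PP(T,u_1)$. This contradicts the choice of $\PP$.
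\end{proof}

\subsection{Spinning}

\begin{lemma}\label{lem:spin}
Let $g(z)=\lambda z$, where $|\lambda|>1$ and $\lambda\notin\RR$. Let $C\subset\HH$ be the closed convex hull of $V=\{\lambda^n:n\in\ZZ\}$. There is an infinite sequence $D_0,D_1,\dots$ of $g$-invariant triangulations of $\CC\setminus\{0\}$ with vertex set $V$ such that:
\begin{enumerate}
\item the roof of $D_0$ is $\partial C$, and its cone fills the complement in $C$ of the axis of $g$;
\item $D_{j+1}$ is obtained from $D_j$ by upward flips on one orbit of edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the set of all $g$-invariant triangulations of $\CC\setminus\{0\}$ by Euclidean triangles with vertex set $V$. Each member covers a one-vertex triangulation of a torus. So it has three orbits of edges and two orbits of triangles, and each edge borders a triangle from each orbit.

\emph{The set $\mathcal{D}$ is infinite.} Write $\lambda=e^{\ell+i\theta}$, and let $\Lambda$ be the lattice generated by $\ell+i\theta$ and $2\pi i$. Suppose that $\mu=a+i\alpha$ and $\nu=b-i\beta$ form a basis of $\Lambda$, with $a,b>0$, $0<\alpha<\pi$ and $0\le\beta<\pi$. The triangles $(0,-\mu,\nu)$ and $(0,\mu,-\nu)$ are positively oriented and triangulate $\CC/\Lambda$. The Euclidean triangles $(1,e^{-\mu},e^{\nu})$ and $(1,e^{\mu},e^{-\nu})$ have signed areas
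\begin{gather*}
\tfrac12e^{b-a}\bigl[\sin\alpha\,(\cos\beta-e^{-b})+\sin\beta\,(e^{a}-\cos\alpha)\bigr],\\
\tfrac12e^{a-b}\bigl[\sin\beta\,(\cos\alpha-e^{-a})+\sin\alpha\,(e^{b}-\cos\beta)\bigr].
\end{gather*}
There are such bases with $a$ arbitrarily large and both areas positive. If $\theta/2\pi$ is irrational, consecutive continued fraction convergents give bases with $a,b$ large and $\alpha,\beta$ small. If $\theta/2\pi$ has denominator $q$, then $q\ge3$, and we take $\nu=q\ell$ and $\alpha=2\pi/q$.

In each of the two Euclidean triangles, the arguments of the vertices span less than $\pi$. So it lifts under the exponential map to a curvilinear triangle with the same vertices as the corresponding lattice triangle. Sending the lattice triangles to these lifts defines a self-map of $\CC/\Lambda$. It is homotopic to the identity and is an orientation-preserving embedding on each triangle, so it is a homeomorphism. Thus each of these bases gives a member of $\mathcal{D}$.

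\emph{Only finitely many members of $\mathcal{D}$ have their roof on or below that of a given member.} By invariance, the given roof has height at most $K|z|$ above $z$, for some $K$. As $n\to\infty$, the geodesic from $1$ to $\lambda^n$ converges to the vertical geodesic above $1$, so it eventually rises above this roof. Hence only finitely many orbits of edges are available.

Now we apply Lawson's flip algorithm~\cite{Lawson} to any $D\in\mathcal{D}$. If the two angles opposite some edge sum to more than $\pi$, then the quadrilateral around that edge is strictly convex. Flipping the orbit of the edge lowers the roof, and the reverse flips are upward. By the previous paragraph the process stops, at a triangulation in which all these sums are at most $\pi$. For this triangulation, the union of the cone and the axis of $g$ is closed and locally convex, hence convex. It contains $V$ in its closure, and it lies in $C$ because $\infty$ is a limit point of $V$. So it equals $C$, and (1) holds.

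Only finitely many members of $\mathcal{D}$ have roof $\partial C$, and every member is reached from one of them by upward flips. Each member admits at most three such moves, and a sequence of them never repeats a triangulation. K\"onig's lemma gives the required infinite sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ has only finitely many geometric triangulations. Let $\PP$ be given by Lemma~\ref{lem:finite}, so that Lemma~\ref{lem:rigid} applies. For an infinite cell $C$ we normalise a generator of its stabiliser to be $g(z)=\lambda z$, with $|\lambda|>1$. Being closed, convex and invariant, $C$ contains the axis of $g$. A finite face has trivial stabiliser, and this has the following consequence.
\begin{itemize}
\item[$(*)$] If $F$ is a finite face of $C$ and the cell across it is $kC$, with $k\in\Gamma$, then the face $k^{-1}F$ of $C$ is not in the $g$-orbit of $F$.
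\end{itemize}

\emph{Case 1: every face of $\PP$ is finite.} Then $\PP$ has a finite cell, by Lemma~\ref{lem:rigid}(3). Let $C$ be an infinite cell. It has $\varphi(C)$ orbits of faces, and the axis of $g$ lies in its interior. So the axis projects to a simple closed geodesic $\gamma$.

Suppose that $\varphi(C)=2$. Then $\delta(C)=d$, so every cell is a tetrahedron or a translate of $C$. There is at least one tetrahedron, so one orbit of faces of $C$ borders tetrahedra. By $(*)$, so does the other. Both orbits consist of triangles, so $e(C)=3$ and $v(C)=1$.

Suppose that $\varphi(C)=1$. Then $\delta(C)=\frac12$, one other orbit of cells $C'$ has $\delta(C')=\frac12$, and all the remaining cells are tetrahedra. The faces of $C$ have $2e(C)=2v(C)+2\ge4$ sides, so by $(*)$ they border translates of $C'$. If $C'$ were infinite it would also have just one orbit of faces, and there would be no finite cell. So $C'$ is a polyhedron with five faces, that is, a pyramid on a quadrilateral or a triangular prism. The faces of $C$ are therefore quadrilaterals, and $v(C)=1$.

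In this situation, either choice of diagonal in the faces of $C$ extends to a triangulation of the finite cells. This is clear for the pyramid. For the prism, one quadrilateral borders a translate of $C$, and the other two are glued to each other. Choose the diagonal of the second quadrilateral to share an endpoint with that of the first. This determines the diagonal of the third. Now cone the prism from the shared endpoint.

For both values of $\varphi(C)$, the cell $C$ is the convex hull of one $g$-orbit, which we normalise to be $\{\lambda^n\}$. Since $C$ has interior, $\lambda\notin\RR$. Take $D_0,D_1,\dots$ from Lemma~\ref{lem:spin}. Fill $C$ and its translates with the cone of $D_0$, and triangulate the finite cells to match. This gives a geometric triangulation spun about $\gamma$. By Lemma~\ref{lem:flip}, each step from $D_j$ to $D_{j+1}$ is a geometric 2-3 move.

\emph{Case 2: some cell $C$ has an infinite face $F$.} Then $C$ is infinite and a power of $g$ preserves $F$, so $F$ contains the axis of $g$. The axis is not an edge of a triangulation, so it lies in the interior of $F$. It follows that $F$ is the only infinite face of $C$, and that $g$ preserves $F$ and each of its sides. Hence $\lambda>1$ is real. We may assume that $F$ lies over $\RR$ and that $C$ lies over the upper half-plane.

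The face $F$ has both positive and negative vertices, and its quotient by $g$ is an annulus. So $\varphi(C)$ is the number of orbits of finite faces of $C$. Each edge of $F$ lies on a finite face, and a finite face shares at most one edge with $F$. As $\varphi(C)\le2$, we conclude that $\varphi(C)=2$ and that the vertices of $F$ form exactly two orbits, those of some $a>0$ and some $b<0$. Let $F_a$ and $F_b$ be the finite faces containing the edges $(a,\lambda a)$ and $(b,\lambda b)$. Since $\delta(C)=d$, every cell is a tetrahedron or a translate of $C$. In particular the cell across $F$ is $kC$, for some $k\in\Gamma$ that preserves $F$ and the axis. The axis projects to a simple closed geodesic $\gamma$, because no other translate of it meets $F$.

The cell $C$ has a non-real vertex, so $v(C)\ge3$. The valences of its vertex orbits are at least three, and they sum to $2e(C)=2v(C)+4$. Hence $a$ and $b$ cannot both have valence at least four. By symmetry, assume that $a$ has valence three. Its edges go to $a/\lambda$, to $\lambda a$ and to a non-real vertex $c$. Then $c,a,\lambda a,\lambda c$ are consecutive vertices of $F_a$. So $F_a$ is not a triangle, and by $(*)$ it is glued to $F_b$. Thus every cell is a translate of $C$.

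Choose a triangulation of $F_a$ that contains the triangles $(a,\lambda a,\lambda c)$ and $(a,c,\lambda c)$, and transport it to $F_b$ by the gluing. Cone the finite faces of $C$ and $kC$ to $\infty$. The two cones agree along $F$, so we obtain a geometric triangulation spun about $\gamma$.

The sector between the rays through $a$ and $c$ is triangulated by the $g$-orbits of
\[
(a,\lambda a,\lambda^jc)\quad\text{and}\quad(\lambda a,\lambda^jc,\lambda^{j+1}c),
\]
with $j=1$. The points $a,\lambda a,c,\lambda c$ are concyclic, so computing the power of the origin gives $|c|=a$. For any $j\ge1$, the circle through $a,\lambda a,\lambda^jc$ therefore meets the ray through $c$ again at $\lambda^{1-j}c$. So $\lambda^{j+1}c$ lies outside this circle, and the common edge of the two triangles admits an upward flip. The flip replaces $j$ by $j+1$. By Lemma~\ref{lem:flip} we again obtain an infinite sequence of geometric 2-3 moves.
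\end{proof}

\section{Two-bridge knot complements}\label{sect:twobridge}

No spinning is needed when a cusp contains a suitable annulus. A \emph{corner} of a tetrahedron is one of the four Euclidean triangles that it contributes to the cusp triangulation. A \emph{closed edge} of the cusp triangulation is an edge whose endpoints coincide, so it is a closed Euclidean geodesic.

\begin{proposition}\label{prop:annulus}
Suppose that the canonical decomposition of $M$ is a triangulation $T$. Suppose that two closed edges of the cusp triangulation bound an annulus $R$ that contains at most one corner of each tetrahedron. Then finitely many geometric 2-3, 3-2 and 4-4 moves take $T$ to a triangulation that begins an infinite sequence of geometric 2-3 moves.
\end{proposition}

\begin{proof}
Put the cusp at $\infty$ and write $z=x+iy$. We may assume that $R$ lifts to the strip $\Sigma=\{0\le y\le y_1\}$, with deck transformation $z\mapsto z+1$. Let $D$ be the induced triangulation of $\Sigma$ and let $V$ be its vertex set. Each boundary line contains exactly one orbit of $V$. By the hypothesis on corners, the interior of the cone of $D$, taken modulo the translation, embeds in $M$. All our moves take place in this region.

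Choose coordinates on $\RR^{3,1}$ and the scale of $\VV$ so that the vectors at $\infty$ and at $z\in V$ are $(0,0,1)$ and $(1,z,|z|^2)/\omega_0(z)$. The function $\omega_0$ is periodic. Add the last coordinate to the function of Theorem~\ref{thm:EP}. The sum vanishes at $(0,0,1)$ and equals $|z|^2-\omega_0(z)$ at $(1,z,|z|^2)$. It follows that the piecewise affine interpolation of $|z|^2-\omega_0$ on $D$ is strictly convex across every interior edge.

For $\eta>0$ and a periodic function $\omega$ on $V$, put
\[
\psi_t(z)=t|z|^2+\eta xy-\omega(z),\qquad 0\le t\le1 .
\]
For $t>0$, the lower convex hull of the points $(z,\psi_t(z))$, $z\in V$, gives a subdivision $D_t$ of $\Sigma$ into bounded polygons. It is periodic, since $\psi_t(z+1)-\psi_t(z)$ is affine. The \emph{contact points} of a polygon are the points of $V$ whose lifts lie on the corresponding face of the hull. Along each orbit $\psi_t$ is strictly convex. So every boundary vertex appears in $D_t$, and a polygon has at most two contact points in each orbit, which are adjacent. We take $(\eta,\omega)$ close to $(0,\omega_0)$, so that $D_1=D$.

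We also take $(\eta,\omega)$ generic, in the following sense. Consider a set of four or five points of $V$ that meets $k$ orbits, $p$ of them in an adjacent pair $\{z_j,z_j+1\}$ and the rest in one point. Suppose that $\psi_t$ agrees on this set with $\alpha+\beta x+\beta'y$. Then $t(2x_j+1)+\eta y_j=\beta$ for each pair, and these equations have rank $p$, since $p\le2$. The values of $\omega$ on the $k$ orbits are determined by $(t,\eta,\alpha,\beta,\beta')$. So $\psi_t$ is affine on the set only when $(t,\eta,\omega)$ lies in a linear subspace of codimension at least $k+p-3$. There are countably many such sets. Hence for generic $(\eta,\omega)$ no polygon of any $D_t$ has five contact points, and each set of four is a set of contact points for at most one value of $t$.

Fix $t_0>0$ and let $t\in[t_0,1]$. A lifted chord of horizontal extent $L$ has its midpoint at least $t_0L^2/4-O(L)$ above the graph of $t|z|^2+\eta xy$. The lower hull lies at most a bounded distance above this graph, as one sees by interpolating on $D$. So the edges of $D_t$ have bounded length. It follows that $D_t$ is a triangulation that changes at only finitely many times in $[t_0,1]$.

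At such a time, each polygon with four contact points has two triangulations. The choice between them is made by the sign of an affine function of $t$, whose slope is the corresponding quantity for $|z|^2$. So as $t$ decreases, we pass from the triangulation selected by $|z|^2$ to the other one, and the roof rises. There are three possibilities.
\begin{itemize}
\item The polygon is a quadrilateral. The change is an upward flip, and so gives a geometric 2-3 move.
\item The polygon is a triangle $pqr$ with a contact point $s$ inside it. The vertex $s$ is deleted. The three tetrahedra around $(\infty,s)$ are replaced by $(\infty,p,q,r)$ and $(s,p,q,r)$, which is a geometric 3-2 move.
\item The polygon is a triangle $pqr$ with a contact point $s$ on the side $pq$. This side is not in $\partial\Sigma$, and the triangle $pqr'$ across it is of the same kind. The vertex $s$ is deleted. The four tetrahedra around $(\infty,s)$ are replaced by the four around $(p,q)$ with further vertices $\infty,r,s,r'$, which is a geometric 4-4 move.
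\end{itemize}
In each case the triangles involved are distinct modulo the translation, so the tetrahedra are distinct in $M$. Simultaneous moves have disjoint supports, and we perform them one at a time. No vertex is ever added, so only finitely many of the moves are of the last two kinds.

It remains to show that there are infinitely many moves. Otherwise $D_t$ is constant for small $t$, and the interpolation $f$ of $\psi_0$ on this triangulation is convex on $\Sigma$. But $f$ is constant on the line $y=0$ and has slope $\eta y_1$ on the line $y=y_1$. Hence
\[
2f(iy_1/2)\le f(x)+f(-x+iy_1)\longrightarrow-\infty\quad\text{as }x\to\infty,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twobridge}]
Sakuma and Weeks~\cite{SW} constructed an ideal triangulation of each hyperbolic two-bridge knot complement. It is geometric~\cite[Appendix]{GF}, and Gu\'eritaud~\cite{Gu} proved that it is the canonical decomposition; see also~\cite{ASWY}. We use the description in~\cite[Appendix]{GF}. The tetrahedra are stacked in layers in $S\times[0,1]$, where $S$ is a four-punctured sphere, and each tetrahedron has one vertex at each puncture. Each of the two boundary spheres is triangulated like the boundary of a tetrahedron, and is closed up by folding along two opposite edges.

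Let $R$ be the union of the corners at one puncture, which we number $1$. It contains exactly one corner of each tetrahedron. Consider one boundary sphere, and number the other punctures so that the folding glues the triangle $123$ to $124$ and the triangle $134$ to $234$. The link of puncture $1$ in this sphere is a meridian with three sides. The sides in $123$ and $124$ are glued to each other. This identifies the endpoints of the side in $134$, which becomes a closed edge and is glued to a corner at puncture $2$. The same happens at the other boundary sphere. All other sides of the corners in $R$ are glued within $R$. So $R$ is the annulus between two closed meridional edges, and Proposition~\ref{prop:annulus} applies.
\end{proof}

In particular, each of these knot complements has a geometric triangulation with exactly $n$ tetrahedra for every sufficiently large $n$.

\section{The figure eight sister manifold}\label{sect:sister}

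The figure eight sister is obtained from two regular ideal tetrahedra $A$ and $B$ by the face pairings
\[
A023=B021,\qquad A012=B301,\qquad A123=B132,\qquad A013=B230 .
\]
Dadd and Duan~\cite[Section 4]{DD} showed that geometric 2-3 moves from this triangulation reach only finitely many others. With spinning, one obtains the same behaviour as for the figure eight knot.

\begin{theorem}\label{thm:sister}
The figure eight sister contains a simple closed geodesic $\gamma$ such that, for every $n\ge4$, it has a geometric triangulation spun about $\gamma$ with $n$ tetrahedra. Consecutive triangulations differ by a 2-3 move.
\end{theorem}

\begin{proof}
Let $\zeta=e^{i\pi/3}$, $h(z)=\zeta+1/z$ and $p_n=h^n(\infty)$. The squared trace of $h$ is $-\zeta^2$, so $h$ is loxodromic with non-real multiplier. The points $p_{-1},\dots,p_3$ are $0,\infty,\zeta,1,1+\zeta$. Hence the tetrahedra $\sigma_n=(p_n,p_{n+1},p_{n+2},p_{n+3})$ are regular, and consecutive ones lie on opposite sides of their common triangle. In the chain that they form, the angle at the edge $(p_n,p_{n+j})$ is $(4-j)\pi/3\le\pi$. So their union is convex, and it is the convex hull $C$ of the orbit $\{p_n\}$. The faces of $C$ are the quadrilaterals
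\[
Q_n=(p_n,p_{n-2},p_{n+1},p_{n+3}).
\]

Identify the vertices $0,1,2,3$ of $A$ with $p_2,p_0,p_1,p_3$, and those of $B$ with $p_2,p_3,p_1,p_4$. Then $A=\sigma_0$ and $B=\sigma_1$. The first face pairing is the identity and the second is $h^2$. Modulo $h^2$, the other two are
\[
(p_0,p_1,p_3)\mapsto(p_3,p_4,p_1),\qquad (p_0,p_{-2},p_1)\mapsto(p_3,p_6,p_4).
\]
So the sister is $C/\langle h^2\rangle$ with $Q_0$ glued to $Q_3$, and the gluing takes the diagonal $(p_0,p_1)$ to the diagonal $(p_3,p_4)$. The axis of $h$ lies in the interior of $C$, so it projects to a simple closed geodesic $\gamma$.

Apply Lemma~\ref{lem:spin} to $h$. The roof of $D_0$ is $h$-invariant. So it uses the diagonal $(p_n,p_{n+1})$ in every $Q_n$, or the other diagonal in every $Q_n$. Either choice matches under the gluing, and the cone of $D_0$ gives a spun triangulation with four tetrahedra. Each step from $D_j$ to $D_{j+1}$ consists of two upward flips on disjoint quadrilaterals modulo $h^2$. By Lemma~\ref{lem:flip}, these are two successive geometric 2-3 moves.
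\end{proof}

\section{Future work}

The conjecture of Futer, Hamilton and Hoffman remains open. Our proof shows that an orientable counterexample would have a cellulation with a solid torus cell of one of the few kinds found in Section~\ref{sect:proof}. We do not know how to triangulate that solid torus in infinitely many ways without spinning about its core. Nor is there always a geometric 2-3 or 3-2 move with which to begin: Benway~\cite{Benway} found infinitely many once-punctured torus bundles whose canonical triangulations admit none.

Orientability matters from the first step of the proof. A Klein bottle has only a one-dimensional space of parallel vector fields, so our count gives no second parameter when the only cusp is of this type. The two smallest cases seem the best places to test the conjecture.

\begin{question}
Does the figure eight sister have infinitely many geometric triangulations that are not spun? Does the Gieseking manifold have more than one geometric triangulation?
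\end{question}

\end{document}
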